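\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A short proof of edge-isoperimetric stability\\ in the discrete cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ellis proved that, for small \(\epsilon\), a set \(A \subset \{0,1\}^n\) with at most \(|A|(\log_2(2^n/|A|)+\epsilon)\) boundary edges differs from some subcube in at most \((2\epsilon/\log_2(1/\epsilon))|A|\) points. We give a short, self-contained proof of this theorem in its precise form, and of its exact version for sets whose size is a power of 2. The main step is a direct induction, with no case analysis, showing that \emph{every} set \(A\) satisfies
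\[|\partial A| \geq |A|\log_2(2^n/|A|) + \log_2(27/16)\dist(A),\]
where \(\dist(A)\) is the distance from \(A\) to the nearest subcube. The method also leads to a proof of Ellis's conjecture on the range of validity of the exact version.
\end{abstract}

\section{Introduction}
Let \(Q_n\) be the graph on \(\{0,1\}^n\) whose edges are the pairs at Hamming distance 1. A \emph{subcube} is a set obtained by prescribing the values of some of the coordinates and leaving the rest free. For \(A \subset \{0,1\}^n\), let \(e(A)\) be the number of edges with both ends in \(A\), and let \(\partial A\), the \emph{edge-boundary}, be the set of edges with exactly one end in \(A\). All logarithms are to base 2, and \(0\log 0=0\).

Harper \cite{harper}, Lindsey \cite{lindsey}, Bernstein \cite{bernstein} and Hart \cite{hart} showed that, among sets of size \(k\), the set of binary expansions of \(0,1,\ldots,k-1\) minimizes \(|\partial A|\), or equivalently maximizes \(e(A)\). A well-known consequence is that the \emph{deficit}
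\[D(A) := |\partial A| - |A|\log(2^n/|A|) = |A|\log|A| - 2e(A)\]
is non-negative. It vanishes on subcubes, and the stability problem is to bound
\[\dist(A) := \min\{|A \Delta C| :\ C \textrm{ is a subcube or } C=\emptyset\}\]
in terms of \(D(A)\). (Allowing \(C=\emptyset\) only affects \(A = \emptyset\), since any other set is strictly closer to one of its own singletons.)

Friedgut, Kalai and Naor \cite{fkn} obtained such a bound for \(|A|=2^{n-1}\). Further partial results of Bollob\'as, Leader and Riordan, and of Samorodnitsky, are described in \cite{ellis}. In that paper, Ellis proved that if \(D(A) \leq \epsilon|A|\), with \(\epsilon\) below an unspecified absolute constant, then \(\dist(A) < \delta_0(\epsilon)|A|\), where \(\delta_0(\epsilon)\) is the least positive root of \(x\log(1/x)-3x=\epsilon\). He also found the exact bound when \(|A|\) is a power of 2.

Most of Ellis's proof is spent on the rough estimate \(\dist(A) = O(\epsilon)|A|\). He shows that each coordinate has either very small or very large influence. He then finds one of large influence, using Talagrand's inequality \cite{talagrand} and a recursion, and a second recursion produces the subcube. Ellis, Keller and Lifshitz \cite{biased} gave a proof without Fourier analysis, which extends to biased measures and loses a constant factor in the bound. This is the simplest earlier proof that we know. It has five steps, including the same dichotomy and a proof that an influential coordinate exists. The same authors \cite{structure} proved stability for the full edge-isoperimetric theorem by a much longer argument. Keevash and Long \cite{keevashlong} and Keller and Lifshitz \cite{kellerlifshitz} approximate sets of larger deficit by unions of subcubes; both papers find an influential coordinate, and both use Ellis's theorem.

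Our point is that no influential coordinate is needed. We split \(A\) along an \emph{arbitrary} coordinate. If one section is small, we can discard it; if the two sections are alike, we can overwrite one with a copy of the other. Copying doubles the error inherited from the copied section, but we may copy either section, so this costs no more than the sum of the two errors. The usual inductive proof that \(D(A) \geq 0\) then gives
\[D(A) \geq \kappa \dist(A), \qquad \kappa := \log(27/16) = 0.7548\ldots,\]
for all \(A\) (Theorem \ref{thm:rough}). One edge count turns this into Ellis's main theorem (Theorem \ref{thm:precise}) and its exact version (Theorem \ref{thm:exact}), with explicit ranges of \(\epsilon\). These proofs occupy Section \ref{sec:main} and use no outside result, not even the isoperimetric inequality. Section \ref{sec:conclusion}, on which nothing else depends, settles a conjecture from \cite{ellis}.

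Two of our three lemmas are essentially known, and we prove them in full. Lemma \ref{lem:deficit} is a form of the calculation in \cite[Lemma 5]{ellis}, and appears with an unspecified constant in \cite{kellerlifshitz}. Lemma \ref{lem:count} is the count in the proof of \cite[Theorem 8]{ellis}. Inductions in which the permitted error is proportional to the deficit occur in \cite{keevashlong,kellerlifshitz}, and discarding a small section goes back to \cite{ellis}. What we add is the copying step in Lemma \ref{lem:dist}, and the observation that it closes the induction.

\section{Main results}
\label{sec:main}
Let \(n \geq 1\) and let \(A \subset \{0,1\}^n\) be non-empty. Define its \emph{sections} \(A^-,A^+ \subset \{0,1\}^{n-1}\) by \(A = (A^- \times \{0\}) \cup (A^+ \times \{1\})\), and put
\[m(A) = \min\{|A^-|,\ |A^+|,\ |A^- \Delta A^+|\}.\]
This one quantity controls how both the deficit and the distance change when we pass to the sections. In the next two proofs we assume, by symmetry, that \(|A^+| \leq |A^-|\).

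\begin{lemma}
\label{lem:deficit}
\(D(A) \geq D(A^-)+D(A^+)+\kappa\, m(A)\).
\end{lemma}
\begin{proof}
Let \(h(x) = x\log(1/x)\) and \(F(x) = h(x)+h(1-x)-2x\). Since \(F\) is concave, with \(F(0)=F(1/2)=0\) and \(F(1/3)=\kappa/3\), we have \(F(x) \geq \kappa\min\{x,1-2x\}\) on \([0,1/2]\).

Write \(|A^+| = \gamma|A|\) and \(s = |A^+ \setminus A^-|\), so that \(|A^- \Delta A^+| = (1-2\gamma)|A|+2s\). Exactly \(\gamma|A|-s\) edges join the two halves of \(A\), and so
\begin{equation}
\label{eq:split}
D(A)-D(A^-)-D(A^+) = F(\gamma)|A|+2s.
\end{equation}
As \(\kappa<1\), this is at least \(\kappa\min\{\gamma|A|,\ (1-2\gamma)|A|+2s\} = \kappa\, m(A)\).
\end{proof}

\begin{lemma}
\label{lem:dist}
\(\dist(A) \leq \dist(A^-)+\dist(A^+)+m(A)\).
\end{lemma}
\begin{proof}
Comparing \(A\) with \(A^- \times \{0\}\), with \(A^- \times \{0,1\}\) and with \(A^+ \times \{0,1\}\) gives, respectively,
\begin{align*}
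\dist(A) &\leq \dist(A^-)+|A^+|,\\
\dist(A) &\leq 2\dist(A^-)+|A^- \Delta A^+|,\\
\dist(A) &\leq 2\dist(A^+)+|A^- \Delta A^+|.
\end{align*}
The lemma follows from the first inequality and the average of the other two.
\end{proof}

Rough stability is now immediate.

\begin{theorem}
\label{thm:rough}
Every \(A \subset \{0,1\}^n\) satisfies \(D(A) \geq \kappa\dist(A)\).
\end{theorem}
\begin{proof}
Both sides vanish if \(n=0\) or \(A=\emptyset\). Otherwise, by Lemma \ref{lem:deficit}, induction on \(n\), and Lemma \ref{lem:dist},
\[D(A) \geq \kappa\big(\dist(A^-)+\dist(A^+)+m(A)\big) \geq \kappa\dist(A).\qedhere\]
\end{proof}

\begin{remark}
Equality holds for \(A=\{00,01,10\}\), so \(\kappa\) cannot be increased. From now on we use only that \(\kappa>3/4\), which is the inequality \(3^{12}>2^{19}\).
\end{remark}

To gain the logarithmic factor, we count edges relative to a subcube.

\begin{lemma}
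\label{lem:count}
Let \(A\) be non-empty and let \(C\) be a subcube. Write \(|C \setminus A| = \phi|A|\), \(|A \setminus C| = \psi|A|\) and \(\delta=\phi+\psi\). Then
\[D(A)/|A| \geq h(\phi)+h(\psi)-2\psi-(1-\delta)\log(1+\phi-\psi).\]
\end{lemma}
\begin{proof}
Let \(B = C \setminus A\), \(E = A \setminus C\) and \(k=\log|C|\). Of the \(k|C|/2\) edges of \(C\), exactly \(k|B|-e(B)\) meet \(B\). No vertex outside \(C\) has two neighbours in \(C\). Hence
\begin{equation}
\label{eq:count}
2e(A) \leq k(|C|-2|B|)+2e(B)+2e(E)+2|E|.
\end{equation}
Here \(|C|-2|B| = (1-\delta)|A|\) and \(k = \log|A|+\log(1+\phi-\psi)\). Theorem \ref{thm:rough} gives \(D(B),D(E) \geq 0\), that is,
\[2e(B) \leq (\phi\log|A|-h(\phi))|A|, \qquad 2e(E) \leq (\psi\log|A|-h(\psi))|A|.\]
Substituting these into (\ref{eq:count}) proves the lemma.
\end{proof}

We now obtain the main theorem of \cite{ellis} (Theorem 8 there).

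\begin{theorem}
\label{thm:precise}
Let \(0<\epsilon \leq 1/32\), and let \(A \subset \{0,1\}^n\) be non-empty, with
\[|\partial A| \leq |A|(\log(2^n/|A|)+\epsilon).\]
Then some subcube \(C\) satisfies
\[|A \Delta C| < \delta_0(\epsilon)|A| \qquad \textrm{and} \qquad |A \Delta C| \leq \frac{2\epsilon}{\log(1/\epsilon)}|A|,\]
where \(\delta_0(\epsilon)\) is the least positive root of \(x\log(1/x)-3x=\epsilon\).
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:count} to a nearest subcube \(C\). We may assume that \(\delta>0\), and Theorem \ref{thm:rough} gives \(\delta \leq 4\epsilon/3 \leq 1/24\). Since \(h(\phi)+h(\psi) \geq h(\delta)\) and \((1-\delta)\log(1+\phi-\psi) \leq \log(1+\phi) \leq 2\phi\), we get
\begin{equation}
\label{eq:final}
h(\delta)-2\delta \leq \epsilon.
\end{equation}
The function \(h(x)-2x\) increases on \([0,1/(4e)]\), so \(h(x)-3x<\epsilon\) for all \(x \in (0,\delta]\). Thus \(\delta<\delta_0(\epsilon)\). (The root exists, as \(h(x)-3x = 1/16\) at \(x=1/16\).) Finally, \(\epsilon \leq (3/16)^2\), so
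\[\log(1/\delta)-2 \geq \log(3/(16\epsilon)) \geq \tfrac12\log(1/\epsilon),\]
and the second bound also follows from (\ref{eq:final}).
\end{proof}

The exact result \cite[Theorem 9]{ellis} is just as quick.

\begin{theorem}
\label{thm:exact}
Let \(0<\epsilon \leq 3/8\), and let \(A \subset \{0,1\}^n\) have \(|A|=2^t\), with \(t\) an integer, and \(|\partial A| \leq 2^t(n-t+\epsilon)\). Then some \(t\)-dimensional subcube \(C\) satisfies \(|A \Delta C| \leq \delta_1(\epsilon)|A|\), where \(\delta_1(\epsilon)\) is the root of \(x\log(1/x)=\epsilon\) in \((0,1/e)\).
\end{theorem}
\begin{proof}
For a nearest subcube \(C\), Theorem \ref{thm:rough} gives \(\delta \leq \epsilon/\kappa<1/2\). As \(|A|\) and \(|C|\) are powers of 2, they must be equal, so \(\phi=\psi=\delta/2\). Lemma \ref{lem:count} now gives \(\epsilon \geq 2h(\delta/2)-\delta = h(\delta)\). Since \(h \geq 1/2\) on \([1/4,1/2]\), we have \(\delta<1/4\). Since \(h\) increases on \([0,1/e]\), we have \(\delta \leq \delta_1(\epsilon)\).
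\end{proof}

As \(h(1/8)=3/8\), the contrapositive reads as follows.

\begin{corollary}
\label{cor:exact}
Let \(0<\delta \leq 1/8\). If \(A \subset \{0,1\}^n\) has \(|A|=2^t\), with \(t\) an integer, and \(\dist(A) \geq \delta|A|\), then
\[|\partial A| \geq 2^t(n-t+\delta\log(1/\delta)).\]
\end{corollary}

\begin{remark}
\label{rem:example}
Ellis's example shows that this is sharp for \(\delta=2^{-j}\). Let \(1 \leq j<t<n\), and take a \(t\)-dimensional subcube \(C\) containing disjoint subcubes \(B,B'\) of size \(2^{t-j-1}\). Form \(A\) from \(C\) by removing \(B\) and adding the image of \(B'\) under flipping one prescribed coordinate of \(C\). Equality holds in Lemma \ref{lem:count}, so \(D(A) = j2^{-j}|A|\). Every subcube other than \(C\) is at distance at least \(|A|/2\) from \(A\), so \(\dist(A)=2^{-j}|A|\).
\end{remark}

\section{Conclusion and Open Problems}
\label{sec:conclusion}
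Following \cite{ellis}, let \(f(\delta)\) be the infimum of \(D(A)/|A|\) over all sets \(A\), in any dimension, such that \(|A|\) is a power of 2 and \(\dist(A) \geq \delta|A|\). Ellis showed that \(f(2^{-j})=j2^{-j}\) for large \(j\), and conjectured this for all \(j \geq 1\) \cite[Conjecture 11]{ellis}. Corollary \ref{cor:exact} and Remark \ref{rem:example} already prove it for \(j \geq 3\). The two remaining cases follow from a weighted form of the same induction. Here, unlike in Section \ref{sec:main}, we use the full edge-isoperimetric theorem and basic Fourier analysis.

\begin{theorem}
Theorem \ref{thm:exact} holds for all \(0<\epsilon<1/2\). Consequently \(f(2^{-j})=j2^{-j}\) for every integer \(j \geq 1\).
\end{theorem}
\begin{proof}
Let \(|A|=2^t\) and \(D(A)<|A|/2\). It is enough to show that \(\dist(A)<|A|/2\). The proof of Theorem \ref{thm:exact} then applies, and in particular gives \(\dist(A)<|A|/4\), so that \(f(1/4)=f(1/2)=1/2\) by Remark \ref{rem:example}.

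Define \(\dist'\) like \(\dist\), with \(|A \setminus C|+\frac13|C \setminus A|\) in place of \(|A \Delta C|\). The proof of Lemma \ref{lem:dist} works for \(\dist'\), with \(m(A)\) replaced by \(\min\{|A^-|,|A^+|,\frac23|A^- \Delta A^+|\}\), because each point of \(A^- \Delta A^+\) costs \(1\) in one direction of copying and \(1/3\) in the other. Also \(F(2/7)>2/7\), as \(7^7>2^8 5^5\), so \(F(x) \geq \min\{x,\frac23(1-2x)\}\) on \([0,1/2]\). By (\ref{eq:split}) and induction, \(\dist' \leq D\) for all sets. So, in the notation of Lemma \ref{lem:count} and its proof, there is a subcube \(C\) with \(\psi+\phi/3<1/2\). This forces either \(|C|=|A|\) and \(\psi<3/8\), or \(|C|=2|A|\) and \(\psi<1/8\).

We reduce the second case to the first. Identify \(C\) with \(\{0,1\}^{t+1}\), and let \(g\) be \(1\) on \(A \cap C\) and \(-1\) on \(C \setminus A\). Let \(I|A|\) be the number of edges between these two sets, so that \(I\) is the total influence of \(g\). From \(e(A \cap C) \geq e(A)-e(E)-|E|\) and \(h(\psi) \geq 3\psi\), we get
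\[I = (t+1)(1-\psi)-2e(A \cap C)/|A| < \tfrac32+\psi-h(\psi) \leq \tfrac32-2\psi.\]
We use the standard facts \(\sum_S \hat g(S)^2=1\), \(\sum_S |S|\hat g(S)^2=I\) and \(\sum_i|\hat g(\{i\})| \leq I\); see \cite[Chapters 1 and 2]{odonnell}. Put \(\mu=\max_i|\hat g(\{i\})|\). As \(\hat g(\emptyset)=-\psi\),
\[2-2\psi^2 \leq I+\sum_i \hat g(\{i\})^2 \leq (1+\mu)I.\]
Since \((\frac54+\psi)(\frac32-2\psi) = \frac{15}{8}-\psi-2\psi^2\), it follows that \(\mu>\frac14+\psi\). Hence some \(t\)-dimensional subcube of \(C\) contains \(\frac12(1-\psi+\mu)|A|>\frac58|A|\) points of \(A\), and we replace \(C\) by it.

We may therefore assume that \(|C|=|A|\) and \(\phi=\psi<3/8\). Suppose that \(\psi \geq 1/4\), and let \(L \subset \{0,1\}^{t-1}\) be the set of binary expansions of \(0,1,\ldots,\psi2^t-1\). Its complement in \(Q_{t-1}\) has density \(1-2\psi \in [1/4,1/2]\), so at least \(2^{t-1}h(1-2\psi) \geq |A|/4\) edges of \(Q_{t-1}\) leave \(L\). By the edge-isoperimetric theorem,
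\[\max\{2e(B),2e(E)\} \leq 2e(L) \leq ((t-1)\psi-\tfrac14)|A|.\]
Now (\ref{eq:count}) gives \(2e(A) \leq (t-\frac12)|A|\), contradicting \(D(A)<|A|/2\). So \(\psi<1/4\), and \(\dist(A)<|A|/2\).
\end{proof}

Ellis also asked how \(f(\delta)\) behaves for \(\delta>1/2\), and our arguments do not determine this. We also leave open whether Theorem \ref{thm:rough} has a \(p\)-biased analogue strong enough to recover the results of \cite{biased} uniformly in \(p\).

\end{document}
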